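\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\vphi}{\varphi}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\pa}[1]{\left( #1 \right)}

\begin{document}

\title[Ground state energy lifting]
{A short proof of ground state energy lifting for trimmed discrete Schr\"odinger operators}
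\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H=-\Delta+V$ on $\ell^2(\Z^d)$, with $V$ bounded, and let $\Gamma\subsetneq\Z^d$ be relatively dense. Elgart and Klein gave explicit lower bounds for the increase of $\inf\sigma(H)$ caused by adding the potential $t\chi_\Gamma$, or by deleting the sites of $\Gamma$. We give a short proof of their theorem, with better constants. For general $V$ it rests on one inequality, valid for every function in $\ell^2(\Z^d)$, which comes from estimating a power of a shift of $-H$ in two ways. The proof needs no ground states, finite volume approximation, perturbation theory, or isoperimetric inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H=-\Delta+V$ be a Schr\"odinger operator on $\ell^2(\Z^d)$. Here $V\colon\Z^d\to\R$ is bounded and $(-\Delta\vphi)(x)=2d\vphi(x)-\sum_{\norm{y-x}_1=1}\vphi(y)$, so that
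\begin{equation}\label{form}
\scal{\vphi,-\Delta\vphi}=\sum_{\set{x,y}}\abs{\vphi(x)-\vphi(y)}^2\le 4d\norm{\vphi}^2,
\end{equation}
the sum running over the nearest neighbor edges of $\Z^d$. For $\Gamma\subsetneq\Z^d$, with indicator function $\chi_\Gamma$ and complement $\Gamma^\cc$, the trimmed operator $H_\Gamma$ is the compression of $H$ to $\ell^2(\Gamma^\cc)$. We compare the ground state energies
\[
E_\emptyset(H)=\inf\sigma(H),\quad E_\Gamma(H,t)=\inf\sigma(H+t\chi_\Gamma),\quad E_\Gamma(H)=\inf\sigma(H_\Gamma).
\]

The main theorem of Elgart and Klein \cite[Theorem~1.3]{EK} says that, for $t>0$ and relatively dense $\Gamma$, the last two exceed the first by explicit amounts. We give a short and self-contained proof of all its assertions, in Sections~\ref{secV} and~\ref{secfree}.

\subsection{Lifting of the ground state energy}

We use the notation
\begin{gather*}
\spr(V)=\sup V-\inf V,\qquad Y=2d+1+\spr(V),\\
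\delta_\Gamma(H,t)=E_\Gamma(H,t)-E_\emptyset(H),\qquad \delta_\Gamma(H)=E_\Gamma(H)-E_\emptyset(H),
\end{gather*}
and write $\cE(\vphi)=\scal{\vphi,(H-E_\emptyset(H))\vphi}\ge0$. By the variational principle,
\begin{equation}\label{var}
\delta_\Gamma(H,t)=\inf_{\norm\vphi=1}\pa{\cE(\vphi)+t\norm{\chi_\Gamma\vphi}^2},\qquad
\delta_\Gamma(H)=\inf_{\norm\vphi=1,\ \chi_\Gamma\vphi=0}\cE(\vphi).
\end{equation}
In particular, $0\le\delta_\Gamma(H,t)\le\delta_\Gamma(H)$ for $t\ge0$.

\begin{definition}
Let $K,Q\in\N$. We call $\Gamma$ \emph{$(K,Q)$-relatively dense} if each of the boxes $\set{y\in\Z^d:\norm{y-\zeta}_\infty<K/2}$, $\zeta\in K\Z^d$, contains at least $Q$ points of $\Gamma$.
\end{definition}

\begin{theorem}[Elgart and Klein]\label{thmmain}
Suppose that $\Gamma\subsetneq\Z^d$ is $(K,Q)$-relatively dense. Then, for every bounded potential $V$ and every $t\ge0$,
\begin{equation}\label{EKt}
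\delta_\Gamma(H,t)\ge\frac{Q}{(2dK-1)Y^{2dK-1}}\pa{1-\pa{\frac{Y}{Y+t}}^{2dK-1}},
\end{equation}
and
\begin{equation}\label{EKinf}
\delta_\Gamma(H)\ge\frac{Q}{(2dK-1)Y^{2dK-1}}>0.
\end{equation}
Furthermore, with $K_\ast=K$ for odd $K$ and $K_\ast=K+1$ for even $K$,
\begin{equation}\label{EKfree}
\delta_\Gamma(-\Delta)=E_\Gamma(-\Delta)\ge\frac1{4dK_\ast^{2d}}.
\end{equation}
\end{theorem}

The proof of \eqref{EKt} in \cite{EK} restricts $H+t\chi_\Gamma$ to a box and obtains a simple positive ground state from the Perron--Frobenius theorem. It then proves a unique continuation estimate for this state, differentiates the eigenvalue in $t$, integrates the resulting differential inequality, and passes to infinite volume. We replace these steps by an inequality that holds for all functions.

\begin{theorem}\label{thmUP}
Let $n,Q\in\N$, and suppose that every point of $\Z^d$ lies within $\ell^1$-distance $n$ of at least $Q$ points of $\Gamma$. Then
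\begin{equation}\label{UP}
\sqrt Q\,\norm\vphi\le Y^n\norm{\chi_\Gamma\vphi}+\sqrt{2nY^{2n-1}\,\cE(\vphi)}\quad\text{for all }\vphi\in\ell^2(\Z^d).
\end{equation}
Consequently,
\begin{equation}\label{newt}
\delta_\Gamma(H,t)\ge\frac{Q}{t^{-1}Y^{2n}+2nY^{2n-1}}\quad\text{for all }t>0.
\end{equation}
\end{theorem}

A $(K,Q)$-relatively dense set satisfies the hypothesis with $n=d(K-1)$, and \eqref{newt} then improves on \eqref{EKt} by a factor of at least $Y^{2d}/2$.

The idea is the following. For $\vphi\ge0$, the $n$th power of $T=Y-H$ carries the mass of $\vphi$ onto $\Gamma$. But $T^n$ is a function of $H$, so it acts on $\vphi$ as a scalar, up to an error controlled by $\cE(\vphi)$. Hence a function of low energy must already have mass on $\Gamma$.

The operator $T$ and the pointwise lower bound on its powers come from \cite[proof of Lemma~2.2]{EK}, where they are applied to an exact eigenfunction in a box. Averaging at a cost controlled by the energy goes back to Bourgain and Kenig \cite[Section~4]{BK}; see Rojas-Molina \cite{R} for the lattice. Their average is over translations, and the difficulty of including a potential $V$ in that argument is noted in \cite{EK}. Our contribution is to let $T^n$ play the role of the average and to bound the error by the spectral theorem, so that no eigenfunction is needed.

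Closely related is a lemma of Jiang, Tidor, Yao, Zhang and Zhao \cite[Lemma~4.3]{JTYZZ}, extended to weighted graphs in \cite[Lemma~3.2]{FHSZ}. By counting closed walks and applying the Perron--Frobenius theorem, they show that deleting a net from a finite graph lowers the spectral radius. Their argument adapts to give \eqref{EKinf}. It concerns deletion, however, and passing from that bound to finite $t$ by Proposition~\ref{propcomp} below loses a factor of order $K$ against \eqref{EKt} for small $t$.

The bound \eqref{EKfree} is obtained in \cite{EK} from a Cheeger inequality. For this part we use the classical path argument (see \cite[Lemma~1.9]{Ch}), as Lenz, Stollmann and Stolz do in \cite[Section~3]{LSS}; our only change is to use cubes in place of their Voronoi cells. That paper treats Laplacians on weighted graphs and certain potentials. Lenz and Stollmann \cite{LS} have recently derived low energy uncertainty principles in a general setting, assuming local Poincar\'e inequalities. No such input is needed for \eqref{UP}.

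The step from \eqref{UP} to \eqref{newt} also yields a quick proof of the companion result \cite[Theorem~1.1]{EK}, originally proved with Schur complements.

\begin{proposition}[Elgart and Klein]\label{propcomp}
For every $\Gamma\subsetneq\Z^d$ and $t\ge0$,
\begin{equation}\label{comp}
\frac{t\,\delta_\Gamma(H)}{t+6d+2\spr(V)}\le\delta_\Gamma(H,t)\le\delta_\Gamma(H)\le2d+\spr(V).
\end{equation}
In particular, $E_\Gamma(H,t)\to E_\Gamma(H)$ as $t\to\infty$.
\end{proposition}

The proposition is proved in Section~\ref{seccomp} and is not used for Theorem~\ref{thmmain}. With $8d$ in place of $6d$, its first inequality also follows from an abstract result of B\"ottcher, Stollmann and Tautenhahn \cite[Theorem~3.2]{BST}.

\subsection{Wegner estimates for trimmed Anderson models}

We record the effect of \eqref{newt} on the application in \cite{EK}. Let $\Gamma\subsetneq\Z^d$ be $(K,Q)$-relatively dense, and let
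\[
H_\omega=H+\lambda\sum_{x\in\Gamma}\omega_x\chi_{\set x},\qquad\lambda>0,
\]
where the $\omega_x$ are independent random variables with laws $\mu_x$ supported in $[0,M]$. Let $H_\omega^\Lambda$ be the compression of $H_\omega$ to a finite box $\Lambda$. For a probability measure $\mu$, put $S_\mu(s)=\sup_{a\in\R}\mu([a,a+s])$.

\begin{corollary}\label{corW}
Let $E_1$ belong to the nonempty interval $(E_\emptyset(H),E_\Gamma(H))$. Then $\kappa=\sup_{t>0}t^{-1}(E_\Gamma(H,t)-E_1)$ is positive, and
\begin{equation}\label{Wegner}
\E\set{\tr\chi_I(H_\omega^\Lambda)}\le8\kappa^{-1}\sum_{x\in\Gamma\cap\Lambda}S_{\mu_x}(\lambda^{-1}\abs I)
\end{equation}
for every compact interval $I\subset(-\infty,E_1]$. If $E_1-E_\emptyset(H)\le Q/(8nY^{2n-1})$, where $n=d(K-1)$, then $\kappa\ge Q/(4Y^{2n})$.
\end{corollary}

The estimate \eqref{Wegner} is that of \cite[Theorem~1.6]{EK}; only the explicit bound on $\kappa$ is new. The proof is in Section~\ref{secW}. For the passage to localization, to which we add nothing, see \cite{EK}.

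\section{Lower bounds for the ground state energy}

This section contains the proofs of Theorems~\ref{thmUP} and~\ref{thmmain}, followed by that of Proposition~\ref{propcomp}.

\subsection{The bounds for a general potential}\label{secV}

\begin{proof}[Proof of Theorem~\ref{thmUP}]
Adding a constant to $V$ changes neither $Y$ nor $\cE$, so we assume $\inf V=0$. By \eqref{form} we have $\cE(\abs\vphi)\le\cE(\vphi)$, so it suffices to prove \eqref{UP} for $\vphi\ge0$.

Let $T=Y-H$. Its matrix entries are $1+\spr(V)-V(x)\ge1$ on the diagonal, $1$ between neighbors, and $0$ otherwise. Hence $(T^n\vphi)(x)\ge\sum_{\norm{y-x}_1\le n}\vphi(y)$. Squaring, dropping the cross terms, and summing over $x\in\Gamma$, we get
\begin{equation}\label{below}
\norm{\chi_\Gamma T^n\vphi}^2\ge\sum_{x\in\Gamma}\ \sum_{\norm{y-x}_1\le n}\vphi(y)^2\ge Q\norm\vphi^2.
\end{equation}

Since $0\le H\le4d+\spr(V)\le2Y$, we have $\sigma(T)\subset[-Y,Y]$. Let $\tau=\max\sigma(T)$, so that $\tau-T=H-E_\emptyset(H)$. For $s\in\sigma(T)$, the number $\abs{s^n-\tau^n}$ is at most $2Y^n$, and also at most $nY^{n-1}(\tau-s)$. Multiplying these two bounds and using the spectral theorem, we get
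\begin{equation}\label{above}
\norm{(T^n-\tau^n)\vphi}^2\le2nY^{2n-1}\scal{\vphi,(\tau-T)\vphi}=2nY^{2n-1}\cE(\vphi).
\end{equation}
Now \eqref{UP} follows from \eqref{below}, \eqref{above}, and the triangle inequality
\[
\norm{\chi_\Gamma T^n\vphi}\le Y^n\norm{\chi_\Gamma\vphi}+\norm{(T^n-\tau^n)\vphi}.
\]

Finally, for every $\vphi\in\ell^2(\Z^d)$, \eqref{UP} and the Cauchy--Schwarz inequality give
\[
Q\norm\vphi^2\le\pa{t^{-1}Y^{2n}+2nY^{2n-1}}\pa{t\norm{\chi_\Gamma\vphi}^2+\cE(\vphi)}.
\]
By \eqref{var}, this is \eqref{newt}.
\end{proof}

Let $\Gamma\subsetneq\Z^d$ be $(K,Q)$-relatively dense. Then $K\ge2$, because $\Gamma\ne\Z^d$. We partition $\Z^d$ into the \emph{cells}
\begin{equation}\label{cells}
\Z^d\cap\pa{\zeta+(-\tfrac K2,\tfrac K2]^d},\qquad\zeta\in K\Z^d.
\end{equation}
Each cell is a cube of $K^d$ sites, has $\ell^1$-diameter $n=d(K-1)$, and contains at least $Q$ points of $\Gamma$. Thus Theorem~\ref{thmUP} applies with this $n$, and it remains to compare constants.

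\begin{proof}[Proof of \eqref{EKt} and \eqref{EKinf}]
We may assume $t>0$. Let $m=2dK-1$, so that $2n=m+1-2d\le m$. The right side of \eqref{EKt} equals $B=Q\int_0^t(Y+s)^{-m-1}\,\mathrm ds$, so $B\le Qt/Y^{m+1}$ and $B\le Q/(mY^m)$. Therefore
\[
B\pa{t^{-1}Y^{2n}+2nY^{2n-1}}\le2QY^{2n-m-1}=2QY^{-2d}.
\]
Since $Y\ge3$, \eqref{newt} gives $\delta_\Gamma(H,t)\ge\frac12Y^{2d}B\ge B$, which is \eqref{EKt}. As $\delta_\Gamma(H)\ge\delta_\Gamma(H,t)$, letting $t\to\infty$ yields \eqref{EKinf}.
\end{proof}

\subsection{The bound for the Laplacian}\label{secfree}

\begin{proof}[Proof of \eqref{EKfree}]
Let $\vphi\in\ell^2(\Z^d)$ vanish on $\Gamma$. For a cell $C$ as in \eqref{cells}, let $D_C$ be the part of the sum in \eqref{form} coming from the edges with both ends in $C$. Each $x\in C$ is joined to a point of $\Gamma\cap C$ by a path inside $C$ made of at most $n=d(K-1)$ distinct edges. The Cauchy--Schwarz inequality along this path gives $\abs{\vphi(x)}^2\le nD_C$. Summing over $x$, we obtain
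\[
\norm\vphi^2\le nK^d\sum_CD_C\le nK^d\scal{\vphi,-\Delta\vphi}.
\]
Since $E_\emptyset(-\Delta)=0$, it follows that
\[
\delta_\Gamma(-\Delta)=E_\Gamma(-\Delta)\ge\frac1{d(K-1)K^d}\ge\frac1{4dK_\ast^{2d}}.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thmmain} is now complete.

\subsection{Comparison of the ground state energies}\label{seccomp}

\begin{proof}[Proof of Proposition~\ref{propcomp}]
Write $\delta=\delta_\Gamma(H)$ and $b=4d+\spr(V)$. Since $E_\emptyset(H)\ge\inf V$, we have
\[
0\le H-E_\emptyset(H)\le-\Delta+\spr(V)\le b.
\]
Testing the middle inequality on a unit vector supported at one site of $\Gamma^\cc$ gives $\delta\le2d+\spr(V)$.

Let $t>0$, $\norm\vphi=1$, and $q=\cE(\vphi)+t\norm{\chi_\Gamma\vphi}^2$. Because $\sqrt{\cE}$ is a seminorm,
\[
\delta\norm{\chi_{\Gamma^\cc}\vphi}^2\le\cE(\vphi-\chi_\Gamma\vphi)\le\pa{\sqrt{\cE(\vphi)}+\sqrt b\,\norm{\chi_\Gamma\vphi}}^2\le\pa{1+\tfrac bt}q.
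\]
Adding $\delta\norm{\chi_\Gamma\vphi}^2\le\frac\delta tq$, we find $t\delta\le(t+b+\delta)q\le(t+6d+2\spr(V))q$. Together with \eqref{var}, this proves \eqref{comp} for $t>0$. The case $t=0$ is immediate.
\end{proof}

\section{The Wegner estimate}\label{secW}

We follow the standard argument of \cite{BLS,Kl,EK}. Let $e_x$ be the unit vector at the site $x$. We use spectral averaging \cite[Eq.~(3.16)]{CHK} in the following form: if $A$ is self-adjoint on $\ell^2(\Lambda)$, $x\in\Lambda$, $\lambda>0$, $\mu$ is a compactly supported probability measure on $\R$, and $I$ is a compact interval, then
\begin{equation}\label{SA}
\int\scal{e_x,\chi_I(A+\lambda s\chi_{\set x})e_x}\mathrm d\mu(s)\le8S_\mu(\lambda^{-1}\abs I).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{corW}]
The interval is nonempty by \eqref{EKinf}, and $\kappa>0$ by Proposition~\ref{propcomp}. Let $\vphi$ be a unit vector in the range of $\chi_{(-\infty,E_1]}(H_\omega^\Lambda)$, extended by zero to $\Z^d$. The random potential is nonnegative, so $\scal{\vphi,H\vphi}\le E_1$. Hence $E_\Gamma(H,t)\le E_1+t\norm{\chi_\Gamma\vphi}^2$ for every $t>0$, that is, $\norm{\chi_\Gamma\vphi}^2\ge\kappa$. Summing over an orthonormal basis of the range of $\chi_I(H_\omega^\Lambda)$ gives
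\[
\kappa\tr\chi_I(H_\omega^\Lambda)\le\sum_{x\in\Gamma\cap\Lambda}\scal{e_x,\chi_I(H_\omega^\Lambda)e_x}.
\]
We take expectations and, in the term indexed by $x$, integrate first in $\omega_x$ using \eqref{SA}. This proves \eqref{Wegner}.

For the last assertion take $t=Y/(2n)$. Then \eqref{newt} gives $\delta_\Gamma(H,t)\ge Q/(4nY^{2n-1})$, and so
\[
\kappa\ge\frac{2n}Y\cdot\frac Q{8nY^{2n-1}}=\frac Q{4Y^{2n}}.\qedhere
\]
\end{proof}

\end{document}
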